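\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hb}{H_{\mathrm{b}}}
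\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Bounded acyclicity and stability via a filtration of words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kastenholz and Sroka proved that Tits buildings and complexes of (hyperbolic) split injections are highly boundedly acyclic, and deduced slope-$1/2$ stability for the bounded cohomology of general linear, symplectic and orthogonal groups. We give a short proof of these results. The simplices of all these complexes are words, and filtering by the position of the last unwanted letter cuts a chain into pieces whose $\ell^1$-norms add up. The resulting estimate replaces the simplicial machinery of the original proof. No connectivity theorem is assumed. For quadratic modules, the argument works over every principal ideal domain and gives a slightly larger range.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
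\tableofcontents

\section{Introduction}

The bounded cohomology $\Hb^*(G)$ of a discrete group $G$ is the cohomology of the complex $\ell^\infty(G^{\bullet+1})^G$ of bounded invariant real cochains. It has been a tool in geometry since the work of Gromov \cite{Gro82}, but it has been computed for few groups. Monod \cite{Mon04} and De la Cruz Mengual--Hartnick \cite{DH25} showed that Quillen's approach to homological stability carries over to this theory, provided that the groups act on complexes whose \emph{bounded} cochains are exact in a range. Ordinary acyclicity does not suffice for this, because one must also control the norms of fillings.

Kastenholz--Sroka \cite{KS23} obtained such control for several classical complexes by developing quantitative versions of many techniques of combinatorial topology. The purpose of this article is to derive their theorems from one elementary estimate.

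\subsection{A filtration of words and acyclicity results}

A semi-simplicial set is \emph{uniformly $d$-acyclic with constant $K$} if each reduced real cycle $z$ of degree at most $d$ bounds a chain of $\ell^1$-norm at most $K\norm{z}$. The following contains the main theorem of \cite{KS23}.

\begin{maintheorem}\label{thm:A}
Each complex $X$ listed below is uniformly $d$-acyclic with a constant that depends only on $n$. Consequently, its reduced simplicial bounded cohomology $\widetilde H^q_{\mathrm{b,s}}(X;\RR)$ is zero for $q\le d$.
\begin{enumerate}[(1)]
\item \textbf{Linear complexes:}
\begin{enumerate}[(a)]
\item the Tits building of type $\mathtt A_{n-1}$ over a field, with $d=n-3$;
\item the complex of split injections into $R^n$, where $R$ is a unital ring of Bass stable rank $\sr(R)$, with $d=n-\sr(R)-1$.
\end{enumerate}
\item \textbf{Complexes attached to forms:}
\begin{enumerate}[(a)]
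\item the Tits building of type $\mathtt C_n$ over a field, with $d=n-2$;
\item the complex of hyperbolic split injections into $\Hyp^n$, for any form parameter over a principal ideal domain, with $d=\lfloor\frac{n-3}{2}\rfloor$.
\end{enumerate}
\end{enumerate}
\end{maintheorem}

Fields count as principal ideal domains. In \cite{KS23}, part (2b) is proved for $\ZZ$ and for fields of characteristic zero, with $d=\lfloor\frac{n-4}{2}\rfloor$.

\begin{remark}
The introduction of \cite{KS23} prints the bounds $n-2$ and $n-1$ for the two buildings. These are the degrees in which the cohomology is concentrated; the vanishing ranges established in \cite[Section 8]{KS23} are the ones above. Vanishing fails one degree higher, as one sees from the buildings of types $\mathtt A_1$ and $\mathtt C_1$, which are discrete sets with at least three points.
\end{remark}

The idea of the proof is this. Suppose that we wish to move a cycle into the subcomplex of words in a smaller alphabet $A$. Cut each word after its last letter outside $A$, and consider the longest prefixes that occur. The tails following one such prefix form a cycle in a smaller complex, which we can fill by induction. Different prefixes involve disjoint sets of words, so the total cost is linear in the norm of the cycle. After subtracting the resulting boundary, all prefixes are shorter. A $q$-cycle therefore reaches the subcomplex in $q+1$ steps. This is Lemma~\ref{lem:filtration}.

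\subsection{Stability for the bounded cohomology of linear groups}

Theorem~\ref{thm:A} yields both stability theorems of \cite{KS23}.

\begin{maintheorem}\label{thm:B}
For a unital ring $R$, the restriction map
\[
\Hb^q(\GL_{n+1}(R))\longrightarrow \Hb^q(\GL_n(R))
\]
is bijective for $q\le\frac{n-\sr(R)}{2}$ and injective for $q\le\frac{n-\sr(R)}{2}+1$.
\end{maintheorem}

\begin{maintheorem}\label{thm:C}
For any form parameter over a principal ideal domain, the restriction map
\[
\Hb^q(\Aut(\Hyp^{n+1}))\longrightarrow \Hb^q(\Aut(\Hyp^n))
\]
is bijective for $q\le\frac{n-2}{2}$ and injective for $q\le\frac{n-2}{2}+1$.
\end{maintheorem}

The groups in Theorem~\ref{thm:C} include $\operatorname{Sp}_{2n}(R)$ and $\operatorname{O}_{n,n}(R)$. The version in \cite{KS23} concerns $\ZZ$ and fields of characteristic zero, and has $\frac{n-3}{2}$ in place of $\frac{n-2}{2}$.

\subsection{Relation to previous works}

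Our choices of smaller alphabets are classical, and come from the sources that \cite{KS23} also follows: the Morse-theoretic proof of the Solomon--Tits theorem \cite{Bes08}, van der Kallen's use of two parallel hyperplanes \cite[\S2]{vdK80}, and the two-step passage to the complement of a hyperbolic plane due to Galatius--Randal-Williams \cite[Section 4]{GRW18}. Without norms, Lemma~\ref{lem:filtration} is a homological variant of \cite[Lemma 2.13]{vdK80} and \cite[Proposition 2.5]{GRW18}. Filtering words by the position of a letter is the method of Kerz \cite{Ker05} for the complex of injective words. Related filtrations appear in \cite{Gan16,HV17,Mos22}, and \cite{KS23} uses the one in \cite{HV17} to pass from unordered to ordered simplices.

Other general routes to uniform acyclicity are Monod's support control principle \cite{Mon24} and the uniform carrier lemma of Fournier-Facio--Monod--Nariman \cite{FMN24}. Both take controlled fillings as their input, and neither is used here. An analogue of the building case for continuous bounded cohomology is due to Monod \cite{Mon10}.

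Our contribution is the observation that a positional filtration, applied directly to ordered simplices, supplies the norm estimate for every one of these inductions. This removes the uniform Mayer--Vietoris, suspension, subdivision, Morse and Cohen--Macaulay lemmas of \cite[Section 7]{KS23}, the two technical lemmas of that section, and the nested inductions on links in \cite[Section 9]{KS23}. We also avoid Warfield's cancellation theorem and the stable Witt index; the linear algebra that we need is proved in Lemmas~\ref{lem:linear} and~\ref{lem:quadratic}. The only results about bounded cohomology that we quote are the textbook facts (F1) and (F2) in Section~\ref{sec:criterion}, and they are not needed for Theorem~\ref{thm:A}.

\subsection{Outline}

Section~\ref{sec:words} fixes notation. Section~\ref{sec:criterion} proves a stability criterion, and Sections~\ref{sec:GL} and~\ref{sec:Aut} use it to deduce Theorems~\ref{thm:B} and~\ref{thm:C} from Theorem~\ref{thm:A}. Section~\ref{sec:filtration} contains the filtration lemma. We apply it to buildings in Section~\ref{sec:buildings}, to split injections in Section~\ref{sec:acyclicGL}, and to hyperbolic split injections in Section~\ref{sec:acyclicAut}.

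\section{Simplicial bounded cohomology of word complexes}\label{sec:words}

We begin with a common language for the four complexes in Theorem~\ref{thm:A}.

\begin{definition}
A \emph{word complex} is a set $X$ of finite words in some alphabet that contains the empty word and is closed under deleting letters. We write $|\sigma|$ for the length of $\sigma$, $\sigma\tau$ for concatenation, and $X[p]$ for the set of words of length $p$ in $X$.
\end{definition}

The non-empty words form a semi-simplicial set with $q$-simplices $X[q+1]$. Its reduced real chain complex $C_*(X)$ has basis $X[q+1]$ in degree $q\ge-1$ and differential
\[
\partial(x_0\cdots x_q)=\sum_{i=0}^q(-1)^i x_0\cdots\widehat{x_i}\cdots x_q .
\]
Chains and cycles always refer to this complex, equipped with the $\ell^1$-norm. On $C_q(X)$ the differential has norm at most $q+1$, and
\begin{equation}\label{eq:leibniz}
\partial(\sigma\tau)=(\partial\sigma)\tau+(-1)^{|\sigma|}\sigma\,\partial\tau .
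\end{equation}
The dual complex $\ell^\infty(X[\bullet+1])$ computes $\widetilde H^*_{\mathrm{b,s}}(X;\RR)$. Uniform $d$-acyclicity is vacuous for $d\le-2$. For $d=-1$ it holds, with constant $1$, as soon as $X$ has a vertex.

The second assertion of Theorem~\ref{thm:A} follows from the first by a duality argument of Matsumoto--Morita \cite{MM85}.

\begin{lemma}\label{lem:dual}
If $X$ is uniformly $d$-acyclic with constant $K$, then every bounded cocycle $f$ of degree $q\le d$ has a primitive of norm at most $K\norm{f}_\infty$.
\end{lemma}

\begin{proof}
All $q$-cycles are boundaries, so $f$ vanishes on them. Hence $\partial c\mapsto f(c)$ is a well-defined functional on $\partial C_q(X)$. Its norm is at most $K\norm f_\infty$, because each $(q-1)$-cycle $z$ has a filling of norm at most $K\norm z$. Extend it to $C_{q-1}(X)$ by the Hahn--Banach theorem.
\end{proof}

Recall also that two maps $\varphi,\psi$ between alphabets induce homotopic chain maps between the complexes of all words. A homotopy of norm at most $q+1$ in degree $q$ is the prism operator
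\begin{equation}\label{eq:prism}
x_0\cdots x_q\longmapsto\sum_{i=0}^q(-1)^i\varphi(x_0)\cdots\varphi(x_i)\,\psi(x_i)\cdots\psi(x_q).
\end{equation}

\section{A criterion for stability of bounded cohomology}\label{sec:criterion}

This section contains Quillen's spectral sequence argument, as adapted to bounded cohomology in \cite{Mon04,DH25}. We include the proof, which requires no countability assumption. It uses three standard facts about a discrete group $G$.
\begin{enumerate}
\item[(F1)] $\Hb^0(G)=\RR$ and $\Hb^1(G)=0$ \cite[Section 2.1]{Fri17}.
\item[(F2)] A surjective homomorphism with amenable (for example, abelian) kernel induces an isomorphism on $\Hb^*$ \cite{Gro82}, \cite[Chapter 4]{Fri17}.
\item[(F3)] If $Z$ is a non-empty free $G$-set, then pullback along a $G$-map $G\to Z$ identifies the cohomology of $\ell^\infty(Z^{\bullet+1})^G$ with $\Hb^*(G)$, independently of the chosen map.
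\end{enumerate}
Fact (F3) holds because there are $G$-maps in both directions, and any two $G$-maps with the same source and target are homotopic via \eqref{eq:prism}.

Let $P$ be either the module $R$ or the hyperbolic plane $\Hyp$. Put $G_n=\Aut(P^n)$, and let $\iota_n\colon G_n\to G_{n+1}$ be the map $g\mapsto g\oplus\mathrm{id}$. Let $X^n$ be the complex of (hyperbolic) split injections into $P^n$, described in Sections~\ref{sec:GL} and~\ref{sec:Aut}. Its letters are maps $P\to P^n$. We denote by $\sigma_p\in X^n[p]$ the word listing the inclusions of the last $p$ summands, starting from the last one.

\begin{proposition}\label{prop:criterion}
Let $a\ge1$ be an integer. Suppose that for all $n\ge a$ and $0\le p\le n+1-a$,
\begin{enumerate}[(i)]
\item $X^{n+1}$ is uniformly $\lfloor\frac{n-a}{2}\rfloor$-acyclic;
\item $G_{n+1}$ acts transitively on $X^{n+1}[p]$;
\item the stabilizer $S_p$ of $\sigma_p$ in $G_{n+1}$ has the form $N\rtimes G_{n+1-p}$ with $N$ abelian.
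\end{enumerate}
Then $\iota_n^*\colon\Hb^q(G_{n+1})\to\Hb^q(G_n)$ is bijective for $q\le\frac{n-a}2$ and injective for $q\le\frac{n-a}2+1$.
\end{proposition}

\begin{proof}
Put $t=\lfloor\frac{n-a}2\rfloor+1$. We show by induction on $n$ that $\iota_n^*$ is injective for $q\le t$ and surjective for $q\le t-1$. By (F1) we may assume $t\ge2$. Write $G=G_{n+1}$ and $X=X^{n+1}$, and consider the double complex
\[
D^{p,q}=\ell^\infty(X[p]\times G^{q+1})^G,\qquad p,q\ge0 .
\]
An element of $D^{p,q}$ amounts to a bounded family in $\ell^\infty(X[p])$ indexed by $G^q$. By (i) and the norm bound in Lemma~\ref{lem:dual}, $D$ is exact in the $p$-direction for $p\le t$. The spectral sequence with $E_1^{p,q}=H^q(D^{p,\bullet})$ therefore has $E_\infty^{p,q}=0$ for $p+q\le t$.

\emph{The first page.} Let $p\le2t-1$, so that $p\le n+1-a$. By (ii), evaluation at $\sigma_p$ identifies $D^{p,\bullet}$ with $\ell^\infty(G^{\bullet+1})^{S_p}$. By (F3), (iii) and (F2), restricting the group variables then gives
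\[
E_1^{p,q}\cong\Hb^q(S_p)\cong\Hb^q(G_{n+1-p}).
\]
Now let $p\le 2t-2$. Each of the $p+1$ faces of $\sigma_{p+1}$ equals $g\sigma_p$ for a permutation $g$ of the last $p+1$ summands. For $f\in D^{p,q}$ and $h_0,\dots,h_q\in G_{n-p}$ we have
\[
f(g\sigma_p;h_0,\dots,h_q)=f(\sigma_p;g^{-1}h_0,\dots,g^{-1}h_q).
\]
Since $g$ commutes with $G_{n-p}$, the map $h\mapsto g^{-1}h$ is a $G_{n-p}$-map $G_{n-p}\to G$. By (F3), each face thus induces $\iota_{n-p}^*$. Taking the alternating sum, $d_1\colon E_1^{p,q}\to E_1^{p+1,q}$ is $\iota_{n-p}^*$ for even $p$ and zero for odd $p$.

\emph{The second page.} For $0\le i\le t-1$ we obtain
\[
E_2^{2i,q}=\ker\iota_{n-2i}^*,\qquad E_2^{2i+1,q}\subseteq\coker\iota_{n-2i}^*,
\]
with equality in the second formula if $i=0$. If $i\ge1$, then by induction the kernel vanishes for $q\le t-i$ and the cokernel for $q\le t-i-1$. As $t+1\le2t-1$, this covers every term $E_2^{p,q}$ with $p\ge2$ and $p+q\le t+1$. So no higher differential enters or leaves a term with $p\in\{0,1\}$ and $p+q\le t$. Hence $E_2^{p,q}=E_\infty^{p,q}=0$ for these terms, which is the claim.
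\end{proof}

\section{Stability for general linear groups}\label{sec:GL}

Here we verify the algebraic hypotheses of Proposition~\ref{prop:criterion} for $\GL_n(R)$. Let $R$ be a unital ring, and view $R^n$ as the right module of columns, with basis $e_1,\dots,e_n$. The $j$-th coordinate of a vector $w$ is denoted by $w_j$.

\subsection{Unimodular words and the stable rank}

\begin{definition}
A word of $p$ vectors in $R^n$ is \emph{unimodular} if the matrix with these columns has a left inverse, that is, if it defines a split injection $R^p\to R^n$. The unimodular words form the \emph{complex of split injections} $U^n$.

The \emph{stable rank} $\sr(R)$ is the least $s\ge1$ with the following property: for each $m\ge s$ and each unimodular vector $(x,y)\in R^m\oplus R$, there is $t\in R^m$ such that $x+ty$ is unimodular.
\end{definition}

If there is no such $s$, then $\sr(R)=\infty$ and our statements about $R$ are empty. We therefore assume that $s=\sr(R)$ is finite. The next lemma is classical.

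\begin{lemma}\label{lem:linear}
\leavevmode
\begin{enumerate}[(i)]
\item If $m\ge s$ and $(x,y)\in R^m\oplus R^l$ is unimodular, then $x+Ty$ is unimodular for some matrix $T$.
\item Let $v$ be a word in $R^n$ with a letter $u$ such that $u_j=1$. Form $v'$ by deleting this letter and replacing each remaining letter $w$ by $w-uw_j$. Then $v$ is unimodular if and only if $v'$ is.
\item $\GL_m(R)$ acts transitively on $U^m[p]$ for $p\le m-s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use the definition of $s$ to remove the coordinates of $y$ one at a time.

For (ii), column operations show that $v$ is unimodular if and only if $uv'$ is. We have $R^n=uR\oplus E$ with $E=\{w: w_j=0\}$. The map defined by $uv'$ is the direct sum of an isomorphism $R\to uR$ and the map into $E$ defined by $v'$. So it splits if and only if the latter does.

For (iii), we may assume $p\ge1$, so that $m-1\ge s$. By (i) we can arrange that the first $m-1$ coordinates of the first letter form a unimodular vector. Row operations then make its last coordinate $1$ and clear the others, so this letter becomes $e_m$. By (ii), the other letters project to a unimodular word in $R^{m-1}$, which by induction we may take to be $e_{m-1}\cdots e_{m-p+1}$. These letters now have the form $e_i+e_mc_i$, and a unipotent matrix fixing $e_m$ removes the terms $e_mc_i$.
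\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

We apply Proposition~\ref{prop:criterion} with $a=s$. By Theorem~\ref{thm:A}(1b), $U^{n+1}$ is uniformly $(n-s)$-acyclic, which implies (i). Condition (ii) is Lemma~\ref{lem:linear}(iii). The stabilizer of $\sigma_p$ consists of the matrices
\[
\begin{pmatrix}g&0\\ b&I_p\end{pmatrix}\qquad\text{with } g\in\GL_{n+1-p}(R),
\]
and those with $g=I$ form an abelian normal subgroup. This gives (iii).\qed

\section{Stability for automorphism groups of quadratic modules}\label{sec:Aut}

We now do the same for quadratic modules over a principal ideal domain $R$.

\subsection{Hyperbolic pairs and their complements}

A \emph{form parameter} consists of a sign $\epsilon=\pm1$ and an additive subgroup $\Lambda$ of $R$, closed under multiplication by squares, with
$(1-\epsilon)R\subseteq\Lambda\subseteq\{c:(1+\epsilon)c=0\}$.
Closure under squares is automatic for $\ZZ$ and for fields of characteristic zero. The quadratic module $\Hyp^n$ is $R^n\times R^n$ with the forms
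\[
\lambda\bigl((x,y),(x',y')\bigr)=\sum_i(x_iy_i'+\epsilon y_ix_i')\in R,\qquad \mu(x,y)=\sum_ix_iy_i\in R/\Lambda .
\]
It is the orthogonal sum of $n$ copies of $\Hyp=\Hyp^1$. We have $\mu(v+w)=\mu(v)+\mu(w)+\lambda(v,w)$ and $\mu(cv)=c^2\mu(v)$. Submodules carry the restricted forms, morphisms are linear maps preserving both forms, and $\perp$ refers to $\lambda$. Since $\lambda$ is non-singular on $\Hyp^m$, any copy of $\Hyp^m$ in a submodule $M$ is an orthogonal direct summand of $M$.

\begin{definition}
A \emph{hyperbolic pair} in a submodule $M\subseteq\Hyp^n$ is a pair $(e,f)$ of elements of $M$ with $\lambda(e,f)=1$, $\lambda(e,e)=\lambda(f,f)=0$ and $\mu(e)=\mu(f)=0$. The \emph{complex of hyperbolic split injections} $W(M)$ consists of the words of mutually orthogonal hyperbolic pairs in $M$. Its words of length $p$ correspond to the morphisms $\Hyp^p\to M$.
\end{definition}

The following facts are of a standard kind; compare \cite[Section 4]{GRW18}.

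\begin{lemma}\label{lem:quadratic}
Let $m\ge1$.
\begin{enumerate}[(i)]
\item Every $v\in\Hyp^m$ can be moved into the first summand by an automorphism. In particular, $v^\perp$ contains a copy of $\Hyp^{m-1}$.
\item If $\sigma\in W(\Hyp^m)$, then $\sigma^\perp\cong\Hyp^{m-|\sigma|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we use the automorphisms $(x,y)\mapsto(gx,(g^{-1})^{\mathsf T}y)$ for $g\in\GL_m(R)$, and the flips $(x_i,y_i)\mapsto(y_i,\epsilon x_i)$ of single summands. As $R$ is Noetherian, we can choose $(x,y)$ in the orbit of $v$ such that $x_1R$ is maximal among the ideals arising in this way. In any vector of the orbit with this first coordinate, $x_1$ divides $x_2,\dots,x_m$, because $\GL_m(R)$ can replace $x_1$ by $\gcd(x_1,\dots,x_m)$. So we can clear $x_2,\dots,x_m$ by subtracting multiples of $x_1$, and this leaves $y_2,\dots,y_m$ unchanged. Clear them, flip the summands $2,\dots,m$, and clear them again. Now $x_i=y_i=0$ for all $i\ge2$.

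For (ii), it suffices by induction to treat a single pair $\sigma=(e,f)$. By (i) we may assume that $e$ lies in the first summand. On that summand, the kernel of $\lambda(e,-)$ is free of rank one and contains $e$. It equals $Re$, since $\lambda(e,f)=1$. Thus $e^\perp=Re\oplus\Hyp^{m-1}$. We also have $e^\perp=Re\oplus\sigma^\perp$. Both forms descend to $e^\perp/Re$, so $\sigma^\perp\cong e^\perp/Re\cong\Hyp^{m-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

We apply Proposition~\ref{prop:criterion} with $a=2$. Condition (i) is Theorem~\ref{thm:A}(2b). If $\sigma\in W(\Hyp^{n+1})$ has length $p$, then $\Hyp^{n+1}$ is the orthogonal sum of the span of $\sigma$ and $\sigma^\perp$. By Lemma~\ref{lem:quadratic}(ii), $\sigma^\perp\cong\Hyp^{n+1-p}$, so some automorphism takes $\sigma_p$ to $\sigma$. This proves (ii). An automorphism fixing $\sigma_p$ preserves $\sigma_p^\perp$, so (iii) holds with $N$ trivial.\qed

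\section{The filtration lemma}\label{sec:filtration}

The rest of the article proves Theorem~\ref{thm:A}. We start with the estimate on which all four parts rest. For a word complex $X$, a word $\sigma\in X$ and a set of letters $A$, put
\[
X_\sigma(A)=\{\tau:\text{ all letters of $\tau$ lie in $A$, and }\sigma\tau\in X\}.
\]
This is again a word complex. When $\sigma$ is empty we write $X(A)$.

\begin{lemma}\label{lem:filtration}
Let $d\ge-1$ and $K\ge1$. Suppose that $X_\sigma(A)$ is uniformly $(d-|\sigma|)$-acyclic with constant $K$ for every $\sigma\in X$ that ends in a letter outside $A$. Then every cycle $z\in C_q(X)$ with $q\le d$ can be written as
\[
z=z'+\partial c,\qquad z'\in C_q(X(A)),\quad c\in C_{q+1}(X),\quad \norm{z'},\norm{c}\le L\norm z,
\]
where $L=(1+(d+2)K)^{d+1}$.
\end{lemma}

\begin{proof}
Number the positions in a word from $1$. Define the \emph{depth} of a word to be the position of its last letter outside $A$, or $0$ if there is none. Deleting a letter never increases the depth.

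Suppose that all words in $z$ have depth at most $p$, where $1\le p\le q+1$. Grouping those of depth $p$ by their first $p$ letters, write
\[
z=y+\sum_\sigma\sigma z_\sigma,\qquad z_\sigma\in C_{q-p}(X_\sigma(A)).
\]
Here $y$ involves only words of depth less than $p$, and $\sigma$ runs over finitely many words of length $p$ ending outside $A$. The summands have disjoint supports, so $\sum_\sigma\norm{z_\sigma}\le\norm z$.

Deleting a letter of the prefix $\sigma$ lowers the depth, while deleting a later letter preserves it. By \eqref{eq:leibniz}, the part of $\partial z=0$ of depth $p$ is therefore $(-1)^p\sum_\sigma\sigma\,\partial z_\sigma$. Hence each $z_\sigma$ is a cycle. Since $q-p\le d-p$, we can write $z_\sigma=\partial c_\sigma$ in $X_\sigma(A)$ with $\norm{c_\sigma}\le K\norm{z_\sigma}$. Put $b=(-1)^p\sum_\sigma\sigma c_\sigma$. Then
\[
z-\partial b=y-(-1)^p\sum_\sigma(\partial\sigma)c_\sigma
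\]
is a cycle involving only words of depth less than $p$. Moreover $\norm b\le K\norm z$, and so $\norm{z-\partial b}\le B\norm z$ with $B=1+(d+2)K$.

Carry out this step for $p=q+1,q,\dots,1$. The final cycle $z'$ lies in $X(A)$ and has norm at most $B^{q+1}\norm z$. The sum $c$ of the chains $b$ has norm at most $K(1+B+\dots+B^q)\norm z\le B^{q+1}\norm z$.
\end{proof}

Call a letter $x$ an \emph{apex} for a subcomplex $Y\subseteq X$ if $x\tau\in X$ for all $\tau\in Y$. By \eqref{eq:leibniz}, each cycle $z$ of $Y$ then bounds the chain $xz$ of $X$, which has the same norm. Filling the cycle $z'$ of Lemma~\ref{lem:filtration} gives the following.

\begin{corollary}\label{cor:filtration}
In the situation of Lemma~\ref{lem:filtration}, suppose that $X(A)$ has an apex in $X$ or is uniformly $d$-acyclic with constant $K$. Then $X$ is uniformly $d$-acyclic with constant $(1+K)L$.\qed
\end{corollary}

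\section{A first application: Tits buildings}\label{sec:buildings}

The building of type $\mathtt A_{n-1}$ is the word complex of strictly increasing sequences of non-zero proper subspaces of an $n$-dimensional vector space $V$. For type $\mathtt C_n$, one takes the non-zero isotropic subspaces of a $2n$-dimensional symplectic space $V$. We treat the two cases together.

\begin{proof}[Proof of Theorem~\ref{thm:A}, parts (1a) and (2a)]
Let $X$ be the building. We use induction on $n$ and may assume $d\ge-1$. Fix a hyperplane $H\subset V$, taking $H=\ell^\perp$ for a line $\ell$ in the symplectic case. Let $A$ consist of all vertices except the lines not contained in $H$.

A word $\sigma$ ending outside $A$ consists of a single line $D$, and $X_\sigma(A)$ is the building of $V/D$, respectively $D^\perp/D$. By induction it is uniformly $(d-1)$-acyclic, with a constant depending only on $n$.

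For $E\in A$ we have $E\cap H\ne0$. So the inclusions
\[
E\supseteq E\cap H\subseteq H,\qquad\text{respectively}\qquad E\supseteq E\cap H\subseteq(E\cap H)+\ell\supseteq\ell,
\]
connect the identity of the poset $A$ to a constant map through comparable order-preserving maps $A\to A$. For such maps $\varphi\le\psi$, formula \eqref{eq:prism} is a chain homotopy on $C_*(X(A))$, where as usual words with a repeated letter are read as zero. A constant map kills all cycles of degree $q\ge0$, so each such cycle $z$ of $X(A)$ has a filling of norm at most $3(q+1)\norm z$. As $A$ is non-empty, $X(A)$ is uniformly $d$-acyclic with constant $3(d+2)$. Corollary~\ref{cor:filtration} completes the induction.
\end{proof}

\section{Uniform acyclicity for general linear groups}\label{sec:acyclicGL}

Fix $n$ and a ring $R$ of finite stable rank $s$, and write $U=U^n$. Following van der Kallen \cite[\S2]{vdK80}, we descend from a coordinate subspace to a hyperplane in it by way of two parallel hyperplanes. Put $P_0=Q_0=\{0\}$, and for $1\le r\le n$ let
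\[
P_r=e_1R+\dots+e_rR,\qquad Q_r=\{w\in P_r:w_r\in\{0,1\}\}.
\]
Theorem~\ref{thm:A}(1b) is the case of the next result in which $r=n$ and $v$ is empty.

\begin{theorem}\label{thm:GL}
For $0\le r\le n$ and $v\in U$, the complexes $U_v(Q_r)$ and $U_v(P_r)$ are uniformly $(r-s-|v|-1)$-acyclic, with a constant depending only on $r$.
\end{theorem}

\begin{proof}
We record two observations. First, if $X=U_v(B)$ and $A\subseteq B$, then $X_\sigma(A)=U_{v\sigma}(A)$. Second, suppose that the $j$-th coordinate vanishes on $A$ and equals $1$ on some letter of $\rho\in U$. Then Lemma~\ref{lem:linear}(ii) gives
\begin{equation}\label{eq:eliminate}
U_\rho(A)=U_{\rho'}(A)\qquad\text{for some $\rho'\in U$ with $|\rho'|=|\rho|-1$.}
\end{equation}

We use induction on $r$, the case $r=0$ being vacuous. Let $r\ge1$ and $d=r-s-|v|-1$. We may assume $d\ge-1$.

\emph{Step 1: $X=U_v(Q_r)$ with $v$ empty.} Take $A=P_{r-1}$. If $\sigma\in X$ ends outside $A$, then its last letter has $r$-th coordinate $1$. By \eqref{eq:eliminate}, $X_\sigma(A)=U_{\sigma'}(P_{r-1})$ with $|\sigma'|=|\sigma|-1$. By induction, this complex is uniformly acyclic up to degree
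\[
(r-1)-s-(|\sigma|-1)-1=d-|\sigma| .
\]
The letter $e_r$ is an apex for $X(A)$, so Corollary~\ref{cor:filtration} applies.

\emph{Step 2: $X=U_v(Q_r)$ with $v$ non-empty.} Now $d\ge-1$ implies $r-1\ge s$. Write the first letter of $v$ as $u=(x,y)\in R^{r-1}\oplus R^{n-r+1}$. Automorphisms of $R^n$ that change only the first $r-1$ coordinates preserve $Q_r$, so applying them to $v$ does not change $X$ up to isomorphism. By Lemma~\ref{lem:linear}(i) we may thus assume that $x$ is unimodular.

If $r-1=s$, then $v=u$ and $d=-1$. The word $ue_r$ is unimodular by Lemma~\ref{lem:linear}(ii), applied to the letter $e_r$. So $X$ has a vertex, as required.

If $r-1>s$, then Lemma~\ref{lem:linear}(iii) allows us to assume $u_1=1$. Take $A=\{w\in Q_r:w_1=0\}$, which a permutation of coordinates identifies with $Q_{r-1}$. For every $\sigma\in X$, including the empty word, \eqref{eq:eliminate} gives $X_\sigma(A)\cong U_{\rho}(Q_{r-1})$ for some $\rho\in U$ of length $|v|+|\sigma|-1$. By induction, this complex is uniformly $(d-|\sigma|)$-acyclic. Corollary~\ref{cor:filtration} applies.

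\emph{Step 3: $X=U_v(P_r)$.} Take $A=Q_r$. For every $\sigma\in X$, including the empty word, $X_\sigma(A)=U_{v\sigma}(Q_r)$ is uniformly $(d-|\sigma|)$-acyclic by Steps 1 and 2. Corollary~\ref{cor:filtration} applies once more.

Each step uses the corollary at most once, with $d\le r$ and with a constant already bounded in terms of $r$. So the new constants are also bounded in terms of $r$.
\end{proof}

\section{Uniform acyclicity for automorphism groups of quadratic modules}\label{sec:acyclicAut}

Fix $n$ and a form parameter over a principal ideal domain. Orthogonal complements are taken in $\Hyp^n$. For $g\in\ZZ$, let $\Mod_g$ be the set of submodules of the form
\[
M=\sigma^\perp\cap v_1^\perp\cap\dots\cap v_r^\perp,\qquad \sigma\in W(\Hyp^n),\quad v_1,\dots,v_r\in\Hyp^n,\quad |\sigma|+r\le n-g .
\]
If $\tau\in W(M)$, then $\sigma\tau\in W(\Hyp^n)$. Hence, for $M\in\Mod_g$, $\tau\in W(M)$ and $v\in\Hyp^n$,
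\begin{equation}\label{eq:closure}
M\cap\tau^\perp\in\Mod_{g-|\tau|}\qquad\text{and}\qquad M\cap v^\perp\in\Mod_{g-1}.
\end{equation}
Since $\Hyp^n\in\Mod_n$, the next result implies Theorem~\ref{thm:A}(2b). The intermediate module $M_1$ in its proof is taken from \cite[Proof of Theorem 3.2]{GRW18}.

\begin{theorem}\label{thm:Aut}
For $M\in\Mod_g$, the complex $W(M)$ is uniformly $\lfloor\frac{g-3}{2}\rfloor$-acyclic, with a constant depending only on $g$.
\end{theorem}

\begin{proof}
We use induction on $g$. The claim is vacuous for $g\le0$, so let $g\ge1$ and $d=\lfloor\frac{g-3}2\rfloor$.

\emph{Step 1: $M$ contains a hyperbolic pair.} Write $M$ as above. By Lemma~\ref{lem:quadratic}(ii), $\sigma^\perp\cong\Hyp^{n-|\sigma|}$. If $N\subseteq\Hyp^n$ is a copy of $\Hyp^m$ with $m\ge1$, and $v\in\Hyp^n$, then $N\cap v^\perp$ contains a copy of $\Hyp^{m-1}$: apply Lemma~\ref{lem:quadratic}(i) to the orthogonal projection of $v$ to $N$. Doing this for $v_1,\dots,v_r$ in turn, we find a copy of $\Hyp^{n-|\sigma|-r}$ in $M$, and $n-|\sigma|-r\ge g\ge1$.

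\emph{Step 2: two smaller alphabets.} Fix a hyperbolic pair $h=(e,f)$ in $M$, and put
\[
M_0=M,\qquad M_1=M\cap e^\perp,\qquad M_2=M\cap h^\perp .
\]
We claim that
\begin{equation}\label{eq:tails}
M_{i+1}\cap\tau^\perp\in\Mod_{g-|\tau|-1}\qquad\text{for $i\in\{0,1\}$ and $\tau\in W(M_i)$.}
\end{equation}
For $i=0$ this follows from \eqref{eq:closure}. For $i=1$, note that $M_1=Re\oplus M_2$, that $e$ is orthogonal to $M_1$, and that $\mu(e)=0$. So the projection $\pi\colon M_1\to M_2$ preserves both forms, and $h\,\pi(\tau)$ is a word of $W(M)$. An element of $M_2$ is orthogonal to $\tau$ if and only if it is orthogonal to $\pi(\tau)$. Hence $M_2\cap\tau^\perp=M\cap(h\,\pi(\tau))^\perp$, and \eqref{eq:closure} proves the claim.

\emph{Step 3: filling a cycle.} Let $i\in\{0,1\}$, let $X=W(M_i)$, and let $A$ be the set of hyperbolic pairs in $M_{i+1}$. Then $X(A)=W(M_{i+1})$ and $X_\tau(A)=W(M_{i+1}\cap\tau^\perp)$. For $|\tau|\ge1$ we have
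\[
\Bigl\lfloor\frac{(g-|\tau|-1)-3}{2}\Bigr\rfloor\ge d-|\tau| .
\]
By \eqref{eq:tails} and induction, the hypothesis of Lemma~\ref{lem:filtration} therefore holds for both values of $i$, with a constant $K$ depending only on $g$.

Let $z$ be a cycle of $W(M)$ of degree at most $d$. Applying the lemma twice gives $z=z''+\partial c$, where $z''$ is a cycle of $W(M_2)$ with $\norm{z''}\le L^2\norm z$, and $\norm c\le(L+L^2)\norm z$. The letter $h$ is an apex for $W(M_2)$ in $W(M)$. Thus $z=\partial(hz''+c)$, and this filling has norm at most $(L+2L^2)\norm z$.
\end{proof}

\end{document}
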